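# Conforming Voronoi Meshes without Short Edges, for Arbitrary Angles and in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every polyhedral domain can be meshed by well-shaped, unweighted Voronoi cells that conform exactly to its boundary and interfaces. Earlier guarantees, due to the VoroCrust algorithm, cover smooth surfaces in $\mathbb R^3$ and bound the fatness of cells but not the size of their faces. Our input is any piecewise linear complex in $\mathbb R^d$, manifold or not, with arbitrarily small angles. Given a sizing function $h$, we place seeds so that every feature is a union of Voronoi faces, every cell has diameter at most $h$, and every face of every positive dimension contains a ball of radius $\theta^Ch$. Here $\theta$ measures the sharpest nearby angle and $C$ depends only on $d$. A polynomial dependence on $\theta$ is necessary, and the number of cells is optimal up to a constant factor. The same construction gives conforming Delaunay triangulations with no slivers, even at small input angles. For smooth and piecewise smooth inputs, we obtain isotopic Voronoi meshes of bounded quality with second-order distance error and first-order normal error.

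## 1 Introduction

Voronoi meshes are attractive for simulation because their cells are convex and their facets are orthogonal to the dual edges, as two-point flux schemes require [14]. To be useful, such a mesh must conform to the boundary and the material interfaces, and its cells must be well shaped. For polytopes, being well shaped means more than being fat. A fat cell can have arbitrarily short edges and small facets, which harm the conditioning of solvers [25].

Abdelkader et al. [1] gave the first conforming Voronoi mesher with quality guarantees. Their VoroCrust algorithm places seeds at the corners of a union of balls covering a smooth surface in $\mathbb R^3$, and returns fat cells with an isotopic boundary. They left four problems open: controlling the shape and normals of all boundary facets, avoiding short edges, handling sharp features, and passing to higher dimensions. Their later system [2] accepts sharp and non-manifold inputs in $\mathbb R^3$, but to our knowledge it has no lower bound on edge lengths. Exact conformity has been studied for planar inputs [4, 5] and for restricted complexes in $\mathbb R^3$ [3], without such a bound.

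The Delaunay version of the problem has a similar gap. Conforming Delaunay triangulations exist in $\mathbb R^3$ for arbitrary input angles [12, 22]. Cheng and Poon [11] also bound the radius-edge ratio, which still allows slivers. Methods that remove slivers assume that there is no boundary or no small input angle [7, 9, 17], or they exempt the vicinity of small angles [10]. Mitchell and Vavasis [18] obtain well-shaped simplices for polyhedra in any dimension, but their meshes are not Delaunay. We know of no earlier guarantee of a conforming Delaunay mesh that is free of slivers everywhere for general polyhedra, even in $\mathbb R^3$.

In this paper, we solve both problems for all input angles and in all dimensions. The main obstacle is that a conforming Voronoi diagram must be degenerate. Two adjacent facets on a flat wall already require four cocircular seeds. Short edges come from near-degeneracies, and the usual remedy of perturbing the seeds destroys conformity. We build a family of seed sets that all conform, and select one in which every relevant degeneracy either holds exactly or fails by a definite margin. The key point is that seeds which nearly tie are governed by a single chain of nested features. Such a chain has no angles, so only finitely many polynomials need to be controlled, whatever the input.

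Several ingredients are borrowed. Protecting balls come from conforming Delaunay meshing [12, 22], and mirrored or cospherical seeds from [1, 3, 4]. Lemma 4 is a continuous form of Edelsbrunner's decomposition of a union of balls [13]. Protection margins, and the use of the local lemma to obtain them, are due to Boissonnat, Dyer and Ghosh [7, 8].

### The abstract construction

1. Take as input a complex $\mathcal X$ and a sizing $(h,\theta)$.
2. Cover each feature by protecting balls whose radii drop steeply with its dimension. Sample each feature finely, outside the balls of lower-dimensional features.
3. Replace each sample on a feature of dimension below $d$ by a tiny sphere normal to that feature. Sample the sphere in the same way, and recurse until the spheres become points. These points are the seeds $\mathcal S$.
4. Perturb all choices, keeping each sphere inside its parent and normal to its feature.
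5. Output $\mathrm{Vor}(\mathcal S)$.

The main result is Theorem 13: the output conforms to $\mathcal X$, its cells have diameter at most $h$, and all faces of positive dimension have inradius at least $\theta^Ch$. Skipping Step 3 gives the Delaunay mesh (Theorem 14). Theorems 17 and 18 treat curved inputs and provide the four guarantees left open in [1]. Unlike VoroCrust, the construction chooses its own samples, and its constants are far from practical.

Section 2 fixes the definitions. Section 3 analyzes the protecting balls. Section 4 places the seeds and proves conformity. Section 5 proves the quality bounds and states the results on size and curved inputs, whose proofs are in the appendices. Section 6 lists open questions.

## 2 Preliminaries

Throughout, $d\ge2$, $\mathbf d$ denotes Euclidean distance, and $\mathbb B(c,r)$ is an open ball.

### 2.1 Complexes and sizing

A *piecewise linear complex* (PLC) $\mathcal X$ is a locally finite partition of $\mathbb R^d$ into *strata*. A $k$-stratum is a nonempty, connected, relatively open subset of a $k$-flat, and its closure is the union of itself and strata of lower dimension. For a polyhedral input, the strata are the vertices, open edges, open polygons and so on, together with the components of the complement. Strata need not be convex.

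We write $G\le F$ if $G\subseteq\overline F$, and $G^\perp$ for the linear space normal to $\operatorname{aff}G$. The closed set $K^j$ is the union of the strata of dimension at most $j$, with $K^{-1}=\emptyset$.

Let $h>0$ and $0<\theta\le1/2$ be continuous functions on $\mathbb R^d$, and put
$$D_k(x)=\min\{h(x),\mathbf d(x,K^{k-1})\},\qquad\text{so that}\qquad h=D_0\ge D_1\ge\dots\ge D_{d+1}=0.$$
We call $(h,\theta)$ a *sizing* for $\mathcal X$ if two conditions hold.

**(S1)** If $|x-y|\le h(x)$, then $h(y)/h(x)$ and $\theta(y)/\theta(x)$ lie in $[1/2,2]$.

**(S2)** If $G$ is a $k$-stratum and $G\not\le F$, then $\max\{\mathbf d(x,G),\mathbf d(x,F)\}\ge\theta(x)D_k(x)$ for all $x$.

These conditions express the usual notions of feature size and smallest angle. Call $\mathcal X$ *bounded* if $K^{d-1}$ is a compact polyhedron with at least two vertices. Let $\mathrm{lfs}(x)$ be the least radius of a closed ball at $x$ meeting two disjoint closures of strata. The *sharpness* $\theta_{\mathcal X}$ is the largest constant $\theta\le1/2$ for which (S2) holds with $h=\mathrm{lfs}$. Then $(h/2,\theta_{\mathcal X})$ is a sizing for every positive 1-Lipschitz $h\le\mathrm{lfs}$.

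The sharpness is positive. Indeed, (S2) is automatic when $\dim G=d$, and a ball meeting $G$ and another $d$-stratum $F$ also meets $\partial F$. So only strata of dimension below $d$ matter. If their closures are disjoint, (S2) holds by the definition of $\mathrm{lfs}$. Otherwise $\overline G\cap\overline F\subseteq K^{k-1}$, and it suffices that $\theta$ be at most
$$\inf_x\ \frac{\max\{\mathbf d(x,G),\mathbf d(x,F)\}}{\mathbf d(x,\overline G\cap\overline F)}.\tag{1}$$
This is positive by compactness and Hoffman's error bound [16]. For convex strata, the ratio does not increase as $x$ moves toward its closest point in the intersection, so (1) depends only on angles. For two segments meeting at an angle $\varphi$, it equals $\sin(\varphi/2)$.

Letting $\theta$ vary confines the effect of small angles. For constant $h\le\mathrm{lfs}$, let $A$ be the set of points $x$ for which $\mathbb B(x,h)$ meets two strata of dimension below $d$. Outside $A$, (S2) holds with $\theta=1/2$. So one may take $\theta(x)=\min\{1/2,\ \theta_{\mathcal X}2^{\mathbf d(x,A)/h}\}$.

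### 2.2 Diagrams and meshes

A *mesh* is a locally finite, face-to-face tiling of $\mathbb R^d$ by convex polytopes. It *conforms* to $\mathcal X$ if the relative interior of each face lies in one stratum. The closure of each stratum is then a union of faces.

A cell $Q$ is *$\lambda$-regular* if each face of positive dimension, including $Q$ itself, contains a ball of its own dimension and of radius $\operatorname{diam}(Q)/\lambda$. A mesh is $\lambda$-regular if all its cells are. Regular cells are fat and have no short edges, and regular simplices are not slivers.

We write $\mathrm{Vor}(\mathcal S)$ and $\mathrm{Del}(\mathcal S)$ for the unweighted Voronoi and Delaunay complexes of a locally finite set $\mathcal S$. The *slack* of a seed $s$ at a point $x$ is $|x-s|^2-\mathbf d(x,\mathcal S)^2$. We mesh all of $\mathbb R^d$. For a bounded region, one keeps the finitely many seeds of its cells and their neighbors, and no cell is clipped.

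### 2.3 Dominant strata and normal fans

A $k$-stratum $G$ is *dominant* at $x$ if $\mathbf d(x,G)<\theta(x)D_k(x)$. The stratum containing $x$ is always dominant at $x$.

**Lemma 1 (Local structure).** *Let the $k$-stratum $G$ be dominant at $x$, and let $B=\mathbb B(x,\theta(x)D_k(x))$.*

1. *Every stratum $F$ meeting $B$ satisfies $G\le F$. The strata dominant at $x$ form a chain.*
2. *We have $B\cap\operatorname{aff}G\subseteq G$. For each nonzero $z\in G^\perp$, the set $B\cap(\operatorname{aff}G+\mathbb R_{>0}z)$ lies in one stratum.*

*Proof.* The first claim is (S2). A dominant stratum of dimension at least $k$ meets $B$, which gives the chain.

Let $L$ be one of the convex sets in part 2, and let $F$ be a stratum of least dimension meeting $L$. The flat $\operatorname{aff}F$ contains $\operatorname{aff}G$ and a point of $L$, so it contains $L$. Hence $F\cap L$ is open in $L$. It is closed in $L$ by minimality, so $L\subseteq F$. When $L=B\cap\operatorname{aff}G$, the stratum $G$ meets $L$, so $F=G$. ∎

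**Corollary 2 (Convex combinations).** *Let $c_1,\dots,c_n$ lie in strata of dimensions $k_1,\dots,k_n$, with $|c_l-c_i|<\theta(c_i)D_{k_i}(c_i)$ for all $i<l$. Every convex combination giving $c_n$ positive weight lies in the stratum of $c_n$.*

*Proof.* The combination lies on a segment $(c_1,u]$, where $u$ is such a combination of $c_2,\dots,c_n$. By Lemma 1 at $c_1$, it lies in the stratum of $u$. Apply induction. ∎

The *normal fan* $\mathcal N(G)$ partitions $G^\perp$ into the cones
$$F/G=\{z\in G^\perp: c+tz\in F\text{ for all small }t>0\},\qquad F\ge G.$$
By Lemma 1 and the connectedness of $G$, these do not depend on $c\in G$. In the ball $B$ of Lemma 1, the complex is the product of $\operatorname{aff}G$ with $\mathcal N(G)$. So $\mathcal N(G)$ is a PLC, except that its strata may be disconnected.

**Observation 3.** *Let the $k$-stratum $G$ be dominant at $x$, and let $z$ be $x$ minus its projection on $\operatorname{aff}G$. Then $\mathbf d(x,F)=\mathbf d(z,F/G)$ for $F\ge G$. For $m>k$, $D_m(x)$ is the distance from $z$ to the strata of $\mathcal N(G)$ of dimension below $m-k$. In particular $D_{k+1}(x)=|z|$. Moreover, for every $p\in\overline G$, the constants $(1,\theta(p))$ form a sizing for $\mathcal N(G)$.*

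*Proof.* The distances in question are at most $|z|$, so they are attained in $B$. For the last claim, apply (S2) at $c+tz$ with $c\in G$ and arbitrary $z\in G^\perp$. Divide by $t$, let $t\to0$, and then let $c\to p$. ∎

### 2.4 Scales

For a small constant $c_0=c_0(d)$, define the functions
$$\tau=c_0\theta,\qquad\rho_{-1}=1,\qquad\rho_j=\tau^{3\cdot10^j}\quad(0\le j\le d),\qquad\kappa=\rho_d,\qquad\beta=\kappa^2.$$
In each lemma and proof concerning a point $x$, **we scale so that $h(x)=1$**, and these symbols denote their values at $x$. By (S1), they vary by bounded factors within distance 1 of $x$.

Constants hidden in $\lesssim$ and $O(\cdot)$ depend only on $d$, and not on $c_0$, which is chosen last. We write $a\ll b$ when $a/b$ can be made smaller than any given constant by decreasing $c_0$.

## 3 Protecting balls and sample placement

The *protecting balls of level $j$* are the balls $\mathbb B(c,r_j(c))$ for $c\in K^j$, where $r_j=\rho_jh$ and $0\le j<d$. Let $Y_k$ be the set of points outside all balls of level below $k$. Samples will be taken from the closed set
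$$Z=\bigcup_{k=0}^d\,(K^k\cap Y_k).$$
A point of $Y_k$ has $D_k\gtrsim\rho_{k-1}$, so the points of $K^k\cap Y_k$ lie in $k$-strata.

Lemma 1, Corollary 2 and the results below do not use the connectedness of strata. They also hold in dimensions $1,\dots,d-1$ with the same parameters. We may therefore apply them to normal fans.

### 3.1 Leaving the union of balls

The first lemma shows that the closest point of $Y_k$ is stable and stays in the same stratum.

**Lemma 4 (Projection).** *Let $0\le k\le d$ and $x\notin K^{k-1}$. There are $y\in Y_k$ and $\alpha\in[D_k(x),1]$ such that:*

1. *$|x-p|^2-|x-y|^2\ge\alpha|p-y|^2$ for all $p\in Y_k$.*
2. *For any $p\in\mathbb R^d$ with $|p-y|\le\rho_{k-1}$, the point $x+\alpha(p-y)$ lies in the stratum of $p$. In particular, $x$ and $y$ lie in the same stratum.*
3. *$|x-y|\lesssim\rho_0$, and $|x-y|\lesssim\rho_1$ unless $y$ lies on the boundary of a ball of level 0.*

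*Proof.* For $k=0$, take $y=x$ and $\alpha=1$. Otherwise put
$$m(y)=\max\Big\{0,\ \sup_{j<k,\ c\in K^j}\big(r_j(c)^2-|y-c|^2\big)\Big\},\qquad f(y)=|x-y|^2+m(y).$$
The function $f$ is the upper envelope of $|x-y|^2$ and a family of affine functions with gradients $2(c-x)$. By (S1), only a compact subfamily matters near any given point. So $f$ has a minimizer $y$, and at $y$ zero is a convex combination of the gradients of the functions attaining the maximum [15, Chapter D]. Thus
$$x=\alpha y+\sum_{i=1}^n\lambda_ic_i,\qquad\alpha\ge0,\quad\lambda_i>0,\quad\alpha+\sum_i\lambda_i=1.\tag{2}$$
Here $c_i$ is a center of level $j_i<k$ with $r_{j_i}(c_i)^2-|y-c_i|^2=m(y)$, and $\alpha=0$ unless $m(y)=0$. Order the centers so that $j_1\le\dots\le j_n$.

The closures of these balls contain $y$. By (S1) and (2), the scales at $c_i$, $y$ and $x$ are comparable, and $|y-c_i|\lesssim\rho_{j_i}$.

Fix $i$ and let $j=j_i$. Every $c\in K^{j-1}$ satisfies $r_{j-1}(c)^2-|y-c|^2\le m(y)\lesssim\rho_j^2$, so $|y-c|\gtrsim\rho_{j-1}$. Hence $D_j(c_i)\gtrsim\rho_{j-1}$, which also holds for $j=0$. So $c_i$ lies in a $j$-stratum and $\theta(c_i)D_j(c_i)\gg\rho_j$. Corollary 2 therefore applies to $c_1,\dots,c_n$. It also applies to $c_1,\dots,c_n,p$ whenever $|p-y|\le\rho_{k-1}$.

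If $n=0$, then $\alpha=1$. Otherwise the first application puts $\bar c=\sum_i\lambda_ic_i/(1-\alpha)$ in $K^{k-1}$, and
$$0<D_k(x)\le|x-\bar c|=\alpha|y-\bar c|\le\alpha.$$
In both cases $\alpha>0$, so $m(y)=0$. Thus $y\in Y_k$, and $y$ lies on the boundary of each of the $n$ balls. Part 3 follows from (2), and part 2 from the second application of Corollary 2.

Finally, (2) gives the identity
$$|x-p|^2-|x-y|^2=\alpha|p-y|^2+\sum_i\lambda_i\big(|p-c_i|^2-r_{j_i}(c_i)^2\big),$$
since both sides have the same gradient in $p$ and vanish at $p=y$. The sum is nonnegative for $p\in Y_k$, which proves part 1. ∎

**Corollary 5 (Density).** *Every $y\in Y_k$ is within $O(\rho_k)$ of $Z$.*

*Proof.* Let $j\ge k$ be largest with $y\in Y_j$. If $j=d$, then $y\in Z$. Otherwise $|y-c|<r_j(c)$ for some $c\in K^j$, and $c\notin K^{j-1}$ because $\rho_j\ll\rho_{j-1}$. By Lemma 4, the closest point of $Y_j$ to $c$ lies in $K^j$, hence in $Z$. It is within $2|y-c|$ of $y$. ∎

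### 3.2 Nearly closest samples

We next show that a sample can be nearly closest to $x$ only if its stratum is dominant at $x$.

**Lemma 6 (Dominance).** *Let $p\in Z$ lie in the $k$-stratum $G$, and suppose that*
$$|x-p|^2\le\mathbf d(x,Z)^2+\kappa.\tag{3}$$
*Then $D_k(x)\ge\kappa$ and $\mathbf d(x,G)\le\tau D_k(x)$, so $G$ is dominant at $x$. If $p'\in Z$ also satisfies (3) and lies in a stratum of dimension at least $k$, then $|p-p'|\le\tau D_k(p)$.*

*Proof.* By Corollary 5, $|x-p|\lesssim\rho_0$. Put $\sigma_j=\rho_{j-1}^3$, and note that $\rho_j\le\tau^3\sigma_j^3$.

We first prove that $D_j(x)\ge\sigma_j$ for $j\le k$. This holds for $j=0$. Assume it for some $j<k$, and suppose that $|x-x'|<\rho_j^3$ for a point $x'\in K^j$. Then $D_j(x')\gtrsim\sigma_j$. Lemma 4, applied to $x'$ and $Y_j$, gives a point $y\in K^j\cap Y_j\subseteq Z$. Since $p\in Y_{j+1}$, we have $|p-y|\ge r_j(y)$, and so
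$$|x'-p|^2-|x'-y|^2\gtrsim\sigma_j\rho_j^2\gg\rho_j^3.$$
Replacing $x'$ by $x$ changes the left side by $O(\rho_j^3)$. As $\rho_j^3\ge\kappa$, this contradicts (3). Hence $D_{j+1}(x)\ge\sigma_{j+1}$. In particular $D_k(x)\ge\sigma_k\ge\kappa$.

Now let $y$ and $\alpha\ge\sigma_k$ be given by Lemma 4 for $x$ and $Y_k$. By Corollary 5, $\mathbf d(x,Z)\le|x-y|+O(\rho_k)$. With (3), this yields
$$\sigma_k|p-y|^2\le|x-p|^2-|x-y|^2\lesssim\rho_k,\qquad\text{so}\qquad|p-y|\lesssim\tau^{3/2}\sigma_k.$$
By Lemma 4(2), $x+\alpha(p-y)\in G$. Therefore $\mathbf d(x,G)\le|p-y|\le\tau D_k(x)$. The same estimate bounds $|p'-y|$, and $D_k(p)\gtrsim\rho_{k-1}\ge\sigma_k$ gives the last claim. ∎

### 3.3 Directions in a normal fan

The recursion needs the same statement on the unit sphere normal to a stratum.

**Lemma 7 (Directions).** *Consider a normal fan of positive dimension with a constant sizing $(1,\theta)$. There is a closed set $W$ of unit vectors such that, for every unit vector $z$:*

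1. *$\mathbf d(z,W)\le1/2$.*
2. *If $w\in W$ lies in a $k$-stratum $F$ of the fan and $z\cdot w\ge\max_{w'\in W}z\cdot w'-\kappa$, then $D_k(z)\ge\kappa$ and $\mathbf d(z,F)\le\tau D_k(z)$.*

*Proof.* Build $Z$ for the fan. The only ball of level 0 is $\mathbb B(0,\rho_0)$. Let $W$ consist of the unit vectors $w$ with $\rho_0w\in Z$.

Put $x=\frac34\rho_0z$, and let $p$ be a closest point of $Z$ to $x$. We claim that $|p|=\rho_0$. Since $\rho_0z\in Y_1$, Corollary 5 gives
$$|x-p|\le\rho_0/4+O(\rho_1).\tag{4}$$
So $p\ne0$, and $p$ lies in a stratum $H$ of some dimension $j\ge1$. By Lemmas 6 and 1, the projection $x'$ of $x$ on $\operatorname{aff}H$ lies in $H$. By Lemma 4, $x'$ has a unique closest point $y$ in $Y_j$, and $y\in H\cap Z$. Distances from $x$ and from $x'$ order the points of $\operatorname{aff}H$ in the same way, so $p=y$. As $|x'-y|\ge\rho_0/4\gg\rho_1$, Lemma 4(3) proves the claim.

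For a unit vector $w$, we have $|x-\rho_0w|^2=\rho_0^2\big(\frac1{16}+\frac34|z-w|^2\big)$. So part 1 follows from (4). The hypothesis of part 2 implies (3) for the point $\rho_0w$. Apply Lemma 6, and rescale from $x$ to $z$. ∎

## 4 Seed placement and conformity

We now define a random seed set, and show that every outcome conforms to $\mathcal X$.

### 4.1 Nested spheres

A *node* is a triple $(G,c,t)$ with $G$ a stratum, $c\in\operatorname{aff}G$ and $t\ge0$. It represents the sphere $\{c+z:z\in G^\perp,\ |z|=t\}$, and its dimension is defined as that of $G$. A node of dimension $d$ has $t=0$ and is called a *leaf*. We identify a leaf with the point $c$.

Let $\mathcal P$ be a maximal subset of $Z$ in which any two points are at least the smaller of their values of $\beta h$ apart. Every $q\in Z$ is within $\beta(q)h(q)$ of $\mathcal P$. For each *sample* $p\in\mathcal P$ we grow a tree of nodes, using the values of $h$, $\theta$ and $\beta$ at $p$. All random choices are uniform and independent.

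**The root.** Let $G$ be the stratum of $p$. Choose $c\in\operatorname{aff}G$ with $|c-p|\le\beta h$. Choose $t\in[\beta h,2\beta h]$ if $\dim G<d$, and set $t=0$ otherwise.

**Children.** Let $(G,c,t)$ be a node that is not a leaf. Take $W$ from Lemma 7 for $\mathcal N(G)$ with the sizing $(1,\theta(p))$, which is valid by Observation 3. Each $w$ in a fixed maximal $\beta$-separated subset of $W$ gives one child. Let $F$ be the stratum with $w\in F/G$.

- If $\dim F=d$, choose a unit vector $\xi\in G^\perp$ with $|\xi-w|\le\beta$. The child is the leaf $(F,c+t\xi,0)$. When $\dim G=d-1$, this forces $\xi=w$.
- If $\dim F<d$, choose a unit vector $(\xi,\eta)\in\operatorname{span}(F/G)\times\mathbb R$ at distance at most $\beta$ from $(\sqrt{1-4\beta^2}\,w,\,2\beta)$. The child is $(F,c+t\xi,t\eta)$.

The seed set $\mathcal S$ consists of all leaves. In $\mathbb R^3$, a sample on a polygon becomes a mirror pair. A sample on an edge becomes a ring of mirror pairs and single seeds. A vertex becomes a sphere carrying rings, pairs and single seeds.

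The following properties hold for every outcome.

**(P1)** The sphere of a child lies in the sphere of its parent. So the leaves below a node lie on its sphere.

**(P2)** The leaves of the tree of $p$ are within $O(\beta h)$ of $p$. The leaves below the child given by $w$ are within $O(\beta t)$ of $c+tw$. By Lemma 7(1), the leaves below a node that is not a leaf meet every open hemisphere of its sphere.

**(P3)** Dimensions increase along a path. So every node that is not a leaf has $t\ge\beta^dh$, and each tree has $O(\beta^{-d^2})$ nodes.

By (P2) and Corollary 5, $\mathbf d(x,\mathcal S)\lesssim\rho_0$ at every $x$. Since $\beta\ll\kappa$, we also have:

**(P4)** If a leaf has slack at most $\beta$ at $x$, then its sample satisfies (3).

### 4.2 Conformity

If $x$ is much closer to $K^k$ than to $K^{k-1}$, then all its nearly closest seeds come from nodes on one $k$-stratum.

**Lemma 8 (Descent).** *Suppose that $D_{k+1}(x)<\beta D_k(x)$, and let the leaf $s$ have slack at most $\beta^{d+2}D_k(x)$ at $x$. Then the path from the root to $s$ contains a node of dimension $k$. The strata of this node and of all its ancestors are dominant at $x$.*

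*Proof.* Let the strata along the path be $G_1,\dots,G_n$, with dimensions $k_1<\dots<k_n=d$, and put $k_0=-1$. We prove by induction that, whenever $k_{i-1}<k$,
$$G_i\text{ is dominant at }x\qquad\text{and}\qquad D_{k_i}(x)\ge\beta D_{k_{i-1}+1}(x).\tag{5}$$
For $i=1$, this follows from (P4) and Lemma 6.

Assume (5) for a node $(G_i,c,t)$ with $k_i<k$. Let $z$ be the component of $x-c$ in $G_i^\perp$. By Observation 3, $|z|=D_{k_i+1}(x)\ge D_k(x)>0$. By (P1) and (P3), every leaf $s'$ below this node satisfies
$$2z\cdot(s'-s)=|x-s|^2-|x-s'|^2\le\beta^{d+2}|z|\le\beta t|z|.$$
Let $w$ be the direction giving the next node on the path. By (P2), $w$ maximizes the inner product with $z/|z|$ over $W$ up to $O(\beta)\ll\kappa$. Lemma 7 and Observation 3 now give
$$D_{k_{i+1}}(x)\gtrsim\kappa|z|,\qquad\mathbf d(x,G_{i+1})\lesssim\tau D_{k_{i+1}}(x).$$
Since $\kappa\gg\beta$ and $\tau\ll\theta$, this proves (5) for $i+1$.

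Take $i$ with $k_{i-1}<k\le k_i$. If $k<k_i$, then at $x$ we have $D_{k+1}\ge D_{k_i}\ge\beta D_{k_{i-1}+1}\ge\beta D_k$, contrary to the hypothesis. So $k_i=k$. ∎

**Theorem 9 (Conformity).** *For every outcome of the random choices, $\mathrm{Vor}(\mathcal S)$ conforms to $\mathcal X$.*

*Proof.* Let $x$ and $x'$ have the same set of closest seeds. Suppose they lie in strata $G$ and $G'$ of dimensions $k\le k'$. We must show that $G=G'$.

Fix a closest leaf $s$. Since $D_{k+1}(x)=0<D_k(x)$, Lemma 8 gives a node $\nu$ of dimension $k$ on the path to $s$. Its stratum is dominant at $x$, so it is $G$. Lemma 8 at $x'$, with $k'$ in place of $k$, shows that $G$ is also dominant at $x'$.

All leaves below $\nu$ are equidistant from $x$, so they are all closest to $x$ and hence to $x'$. If $k<d$, they meet every open hemisphere of the sphere of $\nu$, which forces $x'\in\operatorname{aff}G$. If $k=d$, this inclusion is trivial. By Lemma 1, $x'\in G$. ∎

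## 5 Quality guarantees and output size

It remains to select an outcome without near-degeneracies.

### 5.1 Exact and distant degeneracies

A *test* is a set of at most $d+2$ nodes, with a distinguished sample $p$ of one of their trees, such that:

- the strata of the nodes and all their ancestors form a chain;
- $p$ lies in the least stratum of the chain;
- the samples of all the nodes are within $h(p)$ of $p$.

The set of tests does not depend on the random choices. For each test, fix orthogonal coordinates with origin $p$ and unit $h(p)$, in which each $j$-stratum of the chain spans the first $j$ axes. The *lift* of a node $(G,c,t)$ is $(1,c,|c|^2+t^2)\in\mathbb R^{d+2}$. Let $\Gamma$ be the Gram determinant of the lifts of the nodes in the test.

In these coordinates, $\Gamma$ is a polynomial in the variables $(c,t)$ of the roots and the variables $\xi$ or $(\xi,\eta)$ along the paths. We regard it as a function on a product $\Pi$ of closed balls of radius 2, one for each root, and unit spheres of positive dimension. The forced vectors $\xi=\pm e_d$ are treated as constants.

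The pair $(\Gamma,\Pi)$ depends only on the forest of paths, with its dimensions and signs. In particular, it does not depend on the angles of $\mathcal X$. There are finitely many such pairs for each $d$.

**Lemma 10 (Dichotomy).** *There are an integer $N=N(d)\ge1$ and an outcome such that, for every test, either $\Gamma$ vanishes identically on $\Pi$ or $\Gamma\ge\beta(p)^N$.*

*Proof.* Suppose that $\Gamma$ does not vanish identically. By analyticity and connectedness, its zero set is a semialgebraic subset of $\Pi$ of lower dimension. By the Łojasiewicz inequality [6, Section 2.6], the set $\{\Gamma\le u\}$ lies within $O(u^a)$ of the zero set for some $a>0$ and all small $u$. The $r$-neighborhood of the zero set has measure $O(r)$ [27]. So $\{\Gamma\le u\}$ has measure $O(u^a)$. Since there are finitely many pairs, $a$ and the constant can be chosen to depend only on $d$.

Call such a test *bad* if $\Gamma<\beta(p)^N$. It involves at most $(d+1)(d+2)$ random vectors, each with density $O(\beta^{-d})$. So it is bad with probability $O(\beta^{aN-b})$, for some $b=b(d)$.

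Two tests share a variable only if they share a tree. By (S1), (P3) and the separation of $\mathcal P$, a test shares a tree with $O(\beta^{-b'})$ tests, for some $b'=b'(d)$, and all of these have comparable values of $\beta$. Choose $N$ with $aN\ge b+b'+1$. The probabilities of their bad events then sum to $O(\beta)\ll1$.

The asymmetric local lemma [19] states that finitely many events can all be avoided if each has probability at most $1/8$, and the events sharing a variable with any one of them have total probability at most $1/4$. So every finite family of bad events can be avoided. The variables range over compact sets and the bad events are open, so all can be avoided at once. ∎

We fix such an outcome from now on.

**Lemma 11 (Near ties).** *Consider a set of nodes whose samples are within $O(\rho_0)$ of $x$, and whose strata form a chain together with those of their ancestors. If the values $|x-c|^2+t^2$ of these nodes differ by $O(\beta^N)$, then there is a point $x_0$ at which the values $|x_0-c|^2+t^2$ are all equal.*

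*Proof.* Let $e=(0,\dots,0,1)\in\mathbb R^{d+2}$. Whether $e$ lies in the span of a set of lifts does not depend on the origin, axes or unit of length.

Suppose that $e$ lies in the span of the given lifts, and choose a basis among them. The corresponding nodes form a test with $\Gamma\ne0$, so $\Gamma\gtrsim\beta^N$. In the coordinates of this test the lifts are bounded, so $e$ is a combination of them with coefficients $O(\beta^{-N/2})$.

Let $R$ be one of the given values, and put $\ell=(|x|^2-R,-2x,1)$. The inner product of $\ell$ with each lift is $O(\beta^N)$. Hence $1=\ell\cdot e=O(\beta^{N/2})$, a contradiction.

So some vector with last coordinate 1 is orthogonal to all the lifts. Writing it as $(a,-2x_0,1)$ gives $x_0$. ∎

### 5.2 Voronoi meshes

**Lemma 12 (Gap).** *At every Voronoi vertex $x$, each seed has slack either zero or greater than $\gamma=\beta^{N+2d+2}$.*

*Proof.* Let $k$ be least with $D_{k+1}(x)<\min\{\beta^N,\beta D_k(x)\}$. It exists because $D_0=1$ and $D_{d+1}=0$. By minimality, $D_k(x)\ge\beta^{N+d}$.

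Lemma 8 therefore applies to every leaf $s$ with slack at most $\gamma$. The path to $s$ contains a node $(G,c,t)$, where $G$ is the unique dominant $k$-stratum. The strata of these nodes and their ancestors are dominant at $x$, so they form a chain.

Let $z$ be $x$ minus its projection on $\operatorname{aff}G$. Then $|z|=D_{k+1}(x)<\beta^N$, and
$$|x-s|^2=|x-c|^2+t^2-2z\cdot(s-c).$$
So Lemma 11 applies to these nodes and gives a point $x_0$. All their centers lie in $\operatorname{aff}G$, so we may replace $x_0$ by its projection on $\operatorname{aff}G$. Then $|x_0-s|^2=|x_0-c|^2+t^2$. Hence all leaves with slack at most $\gamma$ are equidistant from $x_0$.

These leaves include $d+1$ affinely independent seeds closest to $x$. Thus $x_0=x$, and all of them have slack zero. ∎

**Theorem 13 (Voronoi meshes).** *For each $d\ge2$ there is a constant $C$ with the following property. For every PLC $\mathcal X$ in $\mathbb R^d$ and every sizing $(h,\theta)$, there is a locally finite seed set $\mathcal S$ such that:*

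1. *$\mathrm{Vor}(\mathcal S)$ conforms to $\mathcal X$.*
2. *The cell of each seed $s$ has diameter at most $h(s)$ and contains $\mathbb B(s,\theta(s)^Ch(s))$.*
3. *Every face of this cell of positive dimension contains a ball of its own dimension and of radius $\theta(s)^Ch(s)$. In particular, the cell is $\theta(s)^{-C}$-regular.*
4. *The closure of any union $\mathcal O$ of $d$-strata contains at most $\int_{\mathcal O}\theta^{-C}h^{-d}$ cells.*

*Proof.* Part 1 is Theorem 9. Scale at $s$, and let $V$ be its cell. Every point is within $O(\rho_0h)$ of a seed. So by (S1), $V$ and the neighbors of $s$ lie within $O(\rho_0)\ll1$ of $s$.

Let $H$ be the hyperplane of a facet of $V$, which bisects $s$ and a seed $s'$. For each vertex $x\notin H$ of $V$, Lemma 12 gives
$$2\,|s-s'|\,\mathbf d(x,H)=|x-s'|^2-|x-s|^2\gtrsim\gamma.$$
Both distances on the left are at most 1, so both are $\gtrsim\gamma$. Every facet misses some vertex. Hence $s$ is at distance $\gtrsim\gamma$ from $\partial V$.

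The same holds for the neighbors of $s$. By packing, $V$ has $O(\gamma^{-d})$ facets, and therefore $O(\gamma^{-d^2})$ vertices. For a face $f$ of $V$, the average of its vertices is then at distance $\gtrsim\gamma^{d^2+1}$ from every facet hyperplane not containing $f$. So $f$ contains a relative ball of that radius.

Now $\gamma$ is a fixed power of $c_0\theta$, and $\theta\le1/2$ lets us absorb constant factors into the exponent. This proves parts 2 and 3. By part 2 and (S1), after increasing $C$, the integral of $\theta^{-C}h^{-d}$ over each cell is at least 1. This proves part 4. ∎

### 5.3 Delaunay meshes

The next theorem includes the Gabriel property required by vertex-centered finite volume methods [24].

**Theorem 14 (Delaunay meshes).** *For each $d\ge2$ there is a constant $C$ such that, for every PLC $\mathcal X$ and sizing $(h,\theta)$, some locally finite point set $\mathcal S$ satisfies:*

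1. *$\mathrm{Del}(\mathcal S)$ is a triangulation of $\mathbb R^d$ that conforms to $\mathcal X$.*
2. *A $d$-simplex with circumcenter $x$ has circumradius at most $h(x)$ and inradius at least $\theta(x)^Ch(x)$.*
3. *If the interior of a $k$-simplex lies in a $k$-stratum $G$, then its smallest circumball is empty and is centered in $G$.*

*Proof.* Give every root $t=0$ and no children, and let $\mathcal S$ be the set of their centers. By Lemma 1, each center lies in the stratum of its sample. Property (P4) and Lemmas 10 and 11 hold with the same proofs. Since (S1) gives $h(x)\le\max\{|x|,2h(0)\}$, no half-space is empty of points, and the Delaunay cells cover $\mathbb R^d$.

Let $x$ be a Voronoi vertex. Its closest points are at distance $O(\rho_0)$, and by Lemma 6 their strata form a chain. Their lifts lie in the hyperplane corresponding to the Delaunay sphere.

We claim that these lifts are independent. Otherwise, a minimal dependent subfamily is a test with $\Gamma=0$, so $\Gamma$ vanishes identically. A chain has at most one 0-stratum, so some member $c$ lies in a stratum of positive dimension. Move $c$ along a segment in that stratum. Its lift stays in the span of the other lifts of the subfamily, because those are independent. So the segment lies on the Delaunay sphere, which is impossible.

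The Delaunay cell is therefore a simplex with $\Gamma\gtrsim\beta^N$. The hyperplane of its lifts has bounded slope, so its volume is $\gtrsim\beta^{N/2}$. Its diameter is at most 1, which gives part 2.

Order the vertices of any face of this simplex by the dimensions of their strata. By the last claim of Lemma 6, and since $\beta\ll\tau\rho_{d-1}$ and $\tau\ll\theta$, they satisfy the hypothesis of Corollary 2. So the interior of the face lies in the stratum of its last vertex. This proves part 1.

For part 3, let $\sigma$ be such a $k$-simplex, and let $x$ be the circumcenter of a $d$-simplex containing it. Some vertex of $\sigma$ lies in $G$, so $G$ is dominant at $x$. The projection $x'$ of $x$ on $\operatorname{aff}G$ is the circumcenter of $\sigma$, and $x'\in G$ by Lemma 1. The points of $\mathcal S$ closest to $x'$ lie in strata dominant at $x'$, hence in $\overline G$. Within $\operatorname{aff}G$, the vertices of $\sigma$ are closest to $x$, and so they are closest to $x'$. ∎

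### 5.4 Optimality and curved inputs

Requiring a regular mesh to be Voronoi or Delaunay costs only a constant factor. The next two statements are proved in Appendix A.

**Theorem 15 (Output size).** *Let $\mathcal Q$ be any $\lambda$-regular mesh of $\mathbb R^d$. With constants depending only on $d$ and $\lambda$:*

1. *$\mathcal Q$ has a Voronoi refinement and a Delaunay refinement that are $O(1)$-regular and split each cell into $O(1)$ cells of comparable diameter.*
2. *If $\mathcal Q$ conforms to a bounded PLC $\mathcal X$, and $\mathcal O$ is a union of bounded $d$-strata, then $\mathcal Q$ has $\Omega(\int_{\mathcal O}\mathrm{lfs}^{-d})$ cells in $\overline{\mathcal O}$.*

So with the sizing $(\mathrm{lfs}/2,\theta_{\mathcal X})$, the mesh of Theorem 13 is optimal in size up to a factor depending on $d$, $\lambda$ and $\theta_{\mathcal X}$. Its polynomial dependence on the angle is also necessary, and the exponent must grow with the dimension.

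**Proposition 16.** *For $0<\theta<1/2$, there is a bounded PLC in $\mathbb R^d$ with sharpness $\Omega(\theta)$ such that every conforming Voronoi mesh has a cell $V$ whose seed is within $\theta^{d-1}\operatorname{diam}V$ of $\partial V$. Hence $C\ge d-1$ in Theorem 13.*

Finally, we return to the setting of [1]. Let $\mathcal O$ be a bounded open set whose boundary $\mathcal M$ is a closed $C^2$ hypersurface. On $\mathcal M$, let $\mathrm{lfs}$ now denote the distance to the medial axis, and extend it by $\mathrm{lfs}(x)=\min_{p\in\mathcal M}(\mathrm{lfs}(p)+|x-p|)$. The next two theorems are proved in Appendix B.

**Theorem 17 (Smooth boundaries).** *For $0<\epsilon\le\epsilon_0(d)$, there is an $O(1)$-regular Voronoi mesh with cells of diameter $\Theta(\epsilon\,\mathrm{lfs})$, and a union $\hat{\mathcal O}$ of $O(\epsilon^{-d}\int_{\mathcal O}\mathrm{lfs}^{-d})$ of its cells, such that:*

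1. *$\hat{\mathcal O}$ is ambient isotopic to $\overline{\mathcal O}$.*
2. *The closest-point map from $\partial\hat{\mathcal O}$ to $\mathcal M$ is a homeomorphism that moves points by $O(\epsilon^2\,\mathrm{lfs})$.*
3. *The normal of every boundary facet is within $O(\epsilon)$ of the normals of $\mathcal M$ at the corresponding points.*

*All constants depend only on $d$.*

We model sharp and non-manifold curved inputs as images $\Phi(\mathcal X)$ of bounded PLCs. Here $\Phi$ is a bi-Lipschitz homeomorphism of $\mathbb R^d$ with bounded second derivatives on each $d$-stratum.

**Theorem 18 (Piecewise smooth inputs).** *Let $h$ be positive and 1-Lipschitz, with $\sup h$ small enough. There is an $O(1)$-regular Voronoi mesh with cells of diameter $\Theta(h)$, and a homeomorphism $\Psi$ isotopic to $\Phi$, such that $\Psi$ maps the closure of each stratum onto a union of Voronoi faces. Moreover,*
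$$|\Psi-\Phi|=O\big((h\circ\Phi)^2\big),\qquad\|D\Psi-D\Phi\|=O(h\circ\Phi).$$
*The constants depend on $\mathcal X$ and $\Phi$, but not on $h$.*

## 6 Conclusions

We have shown that unweighted Voronoi and Delaunay meshes can conform to any piecewise linear complex while keeping all faces well shaped. Their quality depends polynomially on the nearby angles, and their size is within a constant factor of that of any regular conforming mesh. Smooth and piecewise smooth inputs follow by approximation.

The constants are the main weakness. The radii in Section 2.4 alone make $C$ exponential in $d$, while Proposition 16 only forces $C\ge d-1$. It would be interesting to find the right exponent, starting with $d=3$. On a bounded region, the local lemma can be replaced by the resampling algorithm of Moser and Tardos [20]. A practical mesher might use the same nested spheres with moderate radii, and resample only where a short edge actually appears.

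## A Size and angle bounds

### A.1 Regular meshes

The lower bound in Theorem 15 follows the classical argument for triangulations [18, 23]. Constants in this subsection depend on $d$ and $\lambda$.

*Proof of Theorem 15.* Form the barycentric subdivision $T$ of $\mathcal Q$, using the center of a largest inscribed ball of each face. A simplex of $T$ in a cell $Q$ has successive heights at least $\operatorname{diam}(Q)/\lambda$. So it is $O(1)$-regular, with diameter comparable to that of $Q$.

The simplices at a vertex have solid angles bounded below, so there are $O(1)$ of them. They are connected through shared facets, so their diameters are comparable. Let $L$ be the piecewise linear function whose value at each vertex is the largest such diameter. Then $L$ is $O(1)$-Lipschitz and comparable to $\operatorname{diam}Q$ on each $Q$. For a small constant $c$, the function $h=cL$ satisfies (S1). The barycentric coordinates of $T$, and their sums, are $O(1/L(x))$-Lipschitz on $\mathbb B(x,h(x))$.

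Let $G$ and $F$ be closed simplices of $T$ within distance $t<h(x)$ of $x$. The total barycentric weight of $x$ on vertices outside $G$ is $O(t/L(x))$, since this weight vanishes on $G$. The same holds for $F$. For small $c$, it follows that $G\cap F$ is nonempty and within $O(t)$ of $x$.

If $G\not\subseteq F$, then $G\cap F$ has lower dimension than $G$. So (S2) holds for the open simplices of $T$ with a constant $\theta$. Theorems 13 and 14 give part 1.

If $\mathcal Q$ conforms to $\mathcal X$, then so does $T$. Any two closed simplices meeting $\mathbb B(x,h(x))$ intersect, so $\mathrm{lfs}\ge h$. Thus $\int_Q\mathrm{lfs}^{-d}=O(1)$ for each cell $Q$, which gives part 2. ∎

### A.2 Small angles

*Proof of Proposition 16.* Put $O_j=\operatorname{conv}\{0,e_1,\dots,e_j\}$. For $1\le j<d$, let $Q_j$ be the $d$-simplex spanned by $O_j$ and the points $e_j-\theta e_i$ with $i>j$. On $Q_j$ we have
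$$x_i\ge0\ \ (i\le j),\qquad x_i\le0\ \ (i>j),\qquad\sum_{i>j}|x_i|\le\theta x_j.$$
For $j<m$, these inequalities show that a point within $t$ of both $Q_j$ and $Q_m$ is within $O(t)$ of their common face $O_j$. In particular, the faces of the $Q_j$ define a PLC.

To bound the sharpness, let $x$ be within $t$ of intersecting faces $G\subseteq Q_j$ and $F\subseteq Q_m$. Choose $\tilde x\in Q_j\cap Q_m$ within $O(t)$ of $x$. The barycentric coordinates of each simplex are $O(1/\theta)$-Lipschitz. So $\tilde x$ has weight $O(t/\theta)$ on the vertices outside $G\cap F$, and $\mathbf d(x,G\cap F)=O(t/\theta)$. By (1), the sharpness is $\Omega(\theta)$.

Now suppose that $\mathrm{Vor}(\mathcal S)$ conforms. Let $S_0$ be the set of seeds closest to the origin, and let $S_j$ consist of the members of $S_{j-1}$ with largest $j$-th coordinate. The members of $S_j$ agree in their first $j$ coordinates, so their remaining coordinates have a common norm $t_j$. They are the seeds closest to $q_j=a_1e_1+\dots+a_je_j$, if the $a_i>0$ are chosen successively small enough.

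We claim that $t_j\le\theta t_{j-1}$. Consider small vectors $z\in\operatorname{span}\{e_j,\dots,e_d\}$. The seeds closest to $q_{j-1}+z$ are the members $s\in S_{j-1}$ maximizing $z\cdot s$. Choosing a generic $z$ with $q_{j-1}+z$ interior to $Q_j$, we find $s\in S_{j-1}$ whose cell meets the interior of $Q_j$. By conformity, this cell lies in $Q_j$.

Let $\bar s$ be the projection of $s$ on $\operatorname{span}\{e_j,\dots,e_d\}$. All projections of $S_{j-1}$ have norm $t_{j-1}$, so the cell of $s$ contains $q_{j-1}+a\bar s$ for small $a>0$. Hence $s_j\ge0$ and $\sum_{i>j}|s_i|\le\theta t_{j-1}$. The members of $S_j$ have $j$-th coordinate at least $s_j$, which proves the claim.

The point $q_{d-1}$ lies on a $(d-1)$-stratum, so $S_{d-1}$ contains two seeds. They are at most $2t_{d-1}\le2\theta^{d-1}t_0$ apart. Each of their cells contains the origin, and so has diameter at least $t_0$. ∎

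## B Approximation of curved inputs

In both proofs we build a regular mesh by a classical approximation, and then apply Theorem 15(1). The first proof uses Whitney's idea of moving vertices away from the surface [26]. The second uses the secant approximation [21].

*Proof of Theorem 17.* Let $\phi$ be the signed distance to $\mathcal M$, negative in $\mathcal O$. In the region $U=\{|\phi|\le\mathrm{lfs}/4\}$, it is $C^2$ with Hessian $O(1/\mathrm{lfs})$, because the curvatures of $\mathcal M$ are at most $1/\mathrm{lfs}$.

Apply Theorem 14 to the complex with the single stratum $\mathbb R^d$ and the sizing $(\epsilon\,\mathrm{lfs},1/2)$. This gives an $O(1)$-regular triangulation with simplices of diameter $\Theta(\epsilon\,\mathrm{lfs})$. Push each vertex $v$ with $|\phi(v)|<c\epsilon\,\mathrm{lfs}(v)$ along the normal to distance $c\epsilon\,\mathrm{lfs}(v)$ from $\mathcal M$. For a small $c=c(d)$, the piecewise linear displacement is $\frac12$-Lipschitz. So the result is again an $O(1)$-regular triangulation.

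Let $\hat\phi$ be the linear interpolant of $\phi$ on this triangulation, and put $\hat{\mathcal O}=\{\hat\phi\le0\}$. On the simplices inside $U$, regularity and Taylor's theorem give
$$|\hat\phi-\phi|=O(\epsilon^2\,\mathrm{lfs}),\qquad|\nabla\hat\phi-\nabla\phi|=O(\epsilon).\tag{6}$$

Consider the normal segments of half-length $\mathrm{lfs}(p)/10$ centered at the points $p\in\mathcal M$. They are disjoint, and for small $\epsilon$ they meet only simplices inside $U$. They cover every zero of $\hat\phi$, since a simplex containing a zero meets $\mathcal M$. By (6), $\hat\phi$ is strictly increasing along each segment and vanishes on it exactly once, within $O(\epsilon^2\,\mathrm{lfs})$ of $p$. This proves part 2. Sliding along the segments gives the isotopy in part 1, and the gradient bound in (6) gives part 3.

Cut the simplices along $\{\hat\phi=0\}$. At the vertices of a cut simplex, $|\hat\phi|=\Theta(\epsilon\,\mathrm{lfs})$. So, up to scaling and affine maps of bounded distortion, the pieces belong to finitely many compact families of polytopes, each of a fixed combinatorial type. The cut mesh is therefore $O(1)$-regular, and Theorem 15(1) refines it into the required Voronoi mesh.

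Each simplex meeting $\hat{\mathcal O}$ has a vertex at depth $\Omega(\epsilon\,\mathrm{lfs})$ in $\mathcal O$. So a fixed fraction of its volume lies in $\mathcal O$, which gives the bound on the number of cells. ∎

*Proof of Theorem 18.* For a small constant $c$, the pair $(c\,h\circ\Phi,\theta_{\mathcal X})$ is a sizing for $\mathcal X$. Let $T$ be the triangulation of Theorem 14, and let $\Psi$ be the linear interpolant of $\Phi$ on $T$. The interior of each $d$-simplex lies in one $d$-stratum, so regularity and Taylor's theorem give both error bounds.

In particular, $\Psi-\Phi$ has Lipschitz constant $O(\sup h)$. When $\sup h$ is small, $(\Psi-\Phi)\circ\Phi^{-1}$ is $\frac12$-Lipschitz. The maps $\Phi+t(\Psi-\Phi)$, for $0\le t\le1$, are then uniformly bi-Lipschitz homeomorphisms of $\mathbb R^d$, and they form the isotopy.

It follows that $\Psi(T)$ is an $O(1)$-regular triangulation with simplices of diameter $\Theta(h)$. Theorem 15(1) refines it into the required Voronoi mesh. ∎
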